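\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H^\infty}
\newcommand{\gtimes}{\mathbin{\hat\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{BottThm}[thm]{Bott Periodicity Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Bott Periodicity for Hilbert-Hadamard Spaces}
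\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of whether Bott periodicity holds for the $C^*$-algebra $\A(M)$ that Gong, Wu and Yu attach to a Hilbert-Hadamard space $M$. The Bott homomorphism is a $KK$-equivalence, equivariantly for compact groups, when $M$ is an atomless continuum product of an admissible space or of a Hadamard manifold modelled on Hilbert space. This covers the space of $L^2$-Riemannian metrics, for which the algebra was introduced, and it provides a Dirac element for proper actions. Periodicity fails for admissible spaces in general: for a product of $r$ copies of infinite dimensional real hyperbolic space, $K_1(\A(M))$ is free abelian of rank $2^r$. The method is to write $\A(M)$ as a direct limit of finite rank Clifford algebras over sets of Gram operators, and to study their Thom homomorphisms by means of convexity.
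\end{abstract}

\maketitle

\section{Introduction}

We begin with the finite dimensional theorem, in the form that we shall generalize. Let $M$ be a Hadamard manifold, that is, a complete, simply connected Riemannian manifold of non-positive curvature. Let $\SSS=C_0(\R)$, graded by parity, and put
$$\A(M)=\SSS\gtimes C_0(M,\Cliff(TM)).$$
A base point $x_0$ determines the radial vector field $p\mapsto-\log_px_0$. Functional calculus in the Clifford algebra then gives the Bott homomorphism
\begin{equation}\label{eqn:bott}
\beta_{x_0}:\SSS\to\A(M),\qquad \beta_{x_0}(f)(p,t)=f(-\log_px_0\oplus t).
\end{equation}
It is invertible in $KK$-theory, and its inverse is given by a Dirac operator on $M$. This pair of elements underlies Kasparov's proof of the Novikov conjecture for groups acting properly and isometrically on $M$ \cite{Kas88}.

In infinite dimensions there are no nonzero continuous functions of compact support, and $\A(M)$ has to be built in another way. For a Euclidean space $\E$, Higson, Kasparov and Trout \cite{HKT98} take the direct limit of the algebras $\A(V)$ over the finite dimensional subspaces $V\subset\E$. They prove that $\SSS\to\A(\E)$ is a $K$-theory isomorphism, a result that is the basis of the Higson-Kasparov theorem \cite{HK01}. Trout \cite{Tro03} treats an infinite rank Euclidean bundle by a direct limit over its finite rank subbundles. The connecting maps are Thom $*$-homomorphisms, and the infinite rank theorem is reduced to one in finite rank. In these results the infinite dimensional directions are flat.

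Gong, Wu and Yu \cite{GWY21} introduced the curved case. A \emph{Hilbert-Hadamard space} is a complete CAT(0) space whose tangent cones embed isometrically in Hilbert spaces. It is \emph{admissible} if it contains an increasing sequence of closed convex subsets, with dense union, which are finite dimensional Riemannian manifolds. Formula \eqref{eqn:bott} still makes sense, and they define $\A(M)$ to be the $C^*$-algebra generated by the images of all the maps $\beta_x$, $x\in M$. Their main examples are the \emph{continuum products} $L^2(Y,X)$ of a Hilbert-Hadamard space $X$ over a finite measure space $Y$. Among these is the space
$$L^2\big(N,\mathrm{SL}(n,\R)/\mathrm{SO}(n)\big)$$
of $L^2$-Riemannian metrics on a closed $n$-manifold $N$ with a fixed density, on which the volume preserving diffeomorphisms act isometrically.

For admissible $M$ they show that the Bott homomorphism is injective on $K$-theory. They leave open whether it is an isomorphism, and they point out that they do not know how to construct a Dirac element for infinite dimensional curved spaces \cite[Sections 1 and 7]{GWY21}. They use a deformation argument in its place, and obtain the rational strong Novikov conjecture. This approach is surveyed in \cite{Yu19} and developed further in \cite{GWXY23}.

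In this paper we carry the finite rank method of \cite{HKT98,Tro03} over to curved spaces. Finitely many of the vector fields $\log_px$ span a field of Euclidean spaces of finite, but varying, rank. The algebra that they generate depends only on the set of their Gram matrices, which is a finite dimensional object. We use a Thom homomorphism to prove Bott periodicity for this algebra when the set is convex, and we show that it is convex for continuum products.

One hypothesis is needed, to exclude spaces with boundary. Call $X$ \emph{balanced} if
$$\inf_{p\in X}\Big\|\sum_x\mu(x)\log_px\Big\|=0$$
for every finitely supported $\mu:X\to\R$ with $\sum_x\mu(x)=1$. Admissible spaces are balanced, and so are all Hadamard manifolds modelled on Hilbert space (Lemma \ref{lem:balanced}). Our main result is the following.

\begin{thm}\label{thm:A}
Let $X$ be a separable Hilbert-Hadamard space, let $Y$ be a standard finite measure space, nonzero and without atoms, and let $M=L^2(Y,X)$. If $X$ is balanced, then $\beta_{x_0}:\SSS\to\A(M)$ is a $KK$-equivalence. In particular,
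$$K_0(\A(M))=0\quad\text{and}\quad K_1(\A(M))\cong\Z.$$
If $X$ is not balanced, then $\beta_{x_0}$ is homotopic to zero.
\end{thm}

The equivalence is equivariant for compact groups of isometries (Theorem \ref{thm:equiv}). We deduce that a Dirac element exists for every metrically proper action of a second countable locally compact group on such a space (Theorem \ref{thm:dirac}). Our second result shows that periodicity does not hold for all admissible spaces.

\begin{thm}\label{thm:B}
Let $\Hyp$ be the separable infinite dimensional real hyperbolic space, and let $M=(\Hyp)^r$ with $r\ge1$. Then $M$ is admissible, and
$$K_0(\A(M))=0\quad\text{and}\quad K_1(\A(M))\cong\Z^{2^r}.$$
Hence the Bott homomorphism is not surjective on $K$-theory.
\end{thm}

We do not compute $K_*(\A(M))$ for every Hilbert-Hadamard space.

Several ideas in the proof have earlier sources. The main homotopy is a variant of Atiyah's rotation trick \cite{Ati68}. Deforming a continuum product by cutting the measure space is an idea of \cite{GWY21}. Convex parameter spaces were used in the Dirac-dual Dirac method by Higson \cite{Hig00} and Tu \cite{Tu05}. Lemma \ref{lem:cycle} uses the approximate selection argument of Cellina \cite{Cel69}.

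The paper is arranged as follows. Section 2 contains the finite rank theory. In Section 3 we express $\A(M)$ as a direct limit of finite rank algebras. In Section 4 we state the equivariant form of Theorem \ref{thm:A} and derive the Dirac element from it. The proof is given in Section 5, and Theorem \ref{thm:B} is proved in Section 6. Appendix A states the results from $KK$-theory that we quote.

\section{Clifford $C^*$-algebras and Bott Periodicity: The Finite Rank Case}

In this section $V$ is a finite dimensional Euclidean space with an orthogonal action of a second countable compact group $H$.

For a real Hilbert space $U$, let $\Cliff(U)$ be the complex Clifford $C^*$-algebra, in which each $v\in U$ is odd and self-adjoint, and $v^2=\|v\|^2$. For $f\in\SSS$ the map $v\mapsto f(v)$ is uniformly continuous, with a modulus independent of $U$. Indeed, this is clear for the resolvent functions, and they generate $\SSS$.

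\medskip
\noindent\textbf{Important Note:} Gradings are used only to form tensor products. All $K$-groups and $KK$-groups are those of the underlying ungraded algebras, as in \cite{Tro03,GWY21}.
\medskip

\begin{dfn}
Let $T$ be a locally compact space, $U$ a finite dimensional Euclidean space, and $U_\tau\subset U$ a subspace for each $\tau\in T$. Denote by $\CC(T,U_\tau)$ the algebra of all $a\in C_0(T,\Cliff(U))$ such that $a(\tau)\in\Cliff(U_\tau)$ for every $\tau$.
\end{dfn}

By a partition of unity argument, a $C^*$-subalgebra of $\CC(T,U_\tau)$ which contains $C_0(T)$ and maps onto every $\Cliff(U_\tau)$ is the whole algebra. In particular,
\begin{equation}\label{eqn:tensor}
\CC(T,U_\tau)\gtimes\CC(T',U'_{\tau'})=\CC(T\times T',U_\tau\oplus U'_{\tau'}).
\end{equation}
We identify $\SSS$ with $\CC([0,\infty),t\R)$ by evaluating $f$ on the Clifford vector $t\in\R$. Here $t\R=\R$ for $t>0$, and $0\R=0$. Put $\CC(V)=C_0(V,\Cliff(V))$ and $\A(V)=\SSS\gtimes\CC(V)$. The Bott homomorphism of \cite{HKT98} is
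$$\beta_V:\SSS\to\A(V),\qquad\beta_V(f)(t,v)=f(t\oplus v).$$

\begin{lem}\label{lem:generate}
Let $c_i:T\to U$ be a nonempty family of continuous proper maps such that the functions $\langle c_i,c_j\rangle$ separate the points of $T$. Let $U_\tau$ be the span of the vectors $c_i(\tau)$. Then the elements $f(c_i)$, $f\in\SSS$, generate $\CC(T,U_\tau)$.
\end{lem}

\begin{proof}
Let $e(x)=\exp(-x^2)$ and $w(x)=x\exp(-x^2)$. Each $e(c_i)$ is a nowhere vanishing scalar function, and
$$w(c_i)w(c_j)+w(c_j)w(c_i)=2\langle c_i,c_j\rangle e(c_i)e(c_j).$$
By the Stone-Weierstrass theorem the generated algebra contains $C_0(T)$. Its values at $\tau$ include $1$ and every $c_i(\tau)$, so they fill $\Cliff(U_\tau)$.
\end{proof}

Let $\phi:V\to U$ be an affine map into a Hilbert space. We write
$$\phi(u)=\bar\phi+\dot\phi u,$$
where $\bar\phi\in U$ and $\dot\phi$ is linear. We also regard $\phi$ as the linear map $(\lambda,u)\mapsto\lambda\bar\phi+\dot\phi u$ on $W=\R\oplus V$, and $\|\phi\|$ denotes its operator norm. A vector is regarded as a constant affine map.

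\begin{dfn}
The \textbf{Gram operator} of $\phi$ is the positive operator $\phi^*\phi$ on $W$. Every positive operator $k$ on $W$ is the Gram operator of $\phi_k=k^{1/2}:W\to W$. For $L\ge0$, let $\PP_L$ be the set of positive operators $k$ with $\|\dot\phi_k\|\le L$. For a closed subset $Z\subset\PP_L$ we define
$$\B(Z)=\CC(Z,\range k),\qquad\beta:\SSS\to\B(Z),\quad\beta(f)(k)=f(\bar\phi_k).$$
\end{dfn}

For each $u\in V$, the map $k\mapsto\phi_k(u)$ is proper on $\PP_L$. By Lemma \ref{lem:generate}, $\B(Z)$ is generated by the elements
$$f_u:k\mapsto f(\phi_k(u)),\qquad f\in\SSS,\ u\in V,$$
and it is enough to let $u$ run over an affine basis of $V$. The algebra $\B(Z)$ is separable and nuclear. The group $H$ acts on $\PP_L$ by conjugation. If $Z$ is invariant, then $H$ acts on $\B(Z)$ with $h\cdot f_u=f_{hu}$, and $\beta$ is equivariant. When $V=0$ and $Z=[0,\infty)$ we recover $\SSS$.

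\begin{lem}\label{lem:pullback}
Let $\phi_\tau:V\to U_\tau$, $\tau\in T$, be affine maps into Hilbert spaces, with Gram operators $k(\tau)\in Z$.
\begin{enumerate}
\item There is a unique $*$-homomorphism $\B(Z)\to\prod_\tau\Cliff(U_\tau)$ which takes $f_u$ to $\tau\mapsto f(\phi_\tau(u))$. It is injective if the $k(\tau)$ are dense in $Z$.
\item Suppose that $T$ is locally compact, that the $U_\tau$ are subspaces of one finite dimensional space, that $\phi_\tau$ is continuous in $\tau$, and that $\tau\mapsto\bar\phi_\tau$ is proper. Then this homomorphism takes values in $\CC(T,U_\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a linear isometry $j_\tau:\range k(\tau)\to U_\tau$ with $j_\tau\phi_{k(\tau)}=\phi_\tau$. Send $a$ to the function $\tau\mapsto\Cliff(j_\tau)\,a(k(\tau))$. Each $\Cliff(j_\tau)$ is isometric, which gives (1). Assertion (2) holds on the generators.
\end{proof}

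We call this the homomorphism \emph{induced} by the family. Equivariant families induce equivariant homomorphisms, and families over $T\times[0,1]$ induce homotopies. The formula in the proof shows that induced homomorphisms, and their tensor products with identity maps, are composed by substituting one family into the other.

\begin{dfn}
A closed set $Z\subset\PP_L$ is \textbf{saturated} if the Gram operator of $\phi_k\oplus t$ lies in $Z$ for all $k\in Z$ and $t\in\R$. It is \textbf{balanced} if for every $u\in V$ there is $k\in Z$ with $\phi_k(u)=0$.
\end{dfn}

Thus a saturated set is stable under taking the direct sum with any constant map. The goal of this section is the following theorem.

\begin{BottThm}\label{thm:finite}
If $Z\subset\PP_L$ is closed, $H$-invariant, convex, saturated and balanced, then $\beta:\SSS\to\B(Z)$ is a $KK^H$-equivalence.
\end{BottThm}

The proof needs some preparation. We start with the analogue for $\B(Z)$ of the Thom homomorphism of a trivial bundle \cite[Section 2]{Tro03}.

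\begin{prop}\label{prop:thom}
Let $Z\subset\PP_L$ be closed, invariant and saturated. The family $\phi_k\oplus v$ over $Z\times V$ induces a homomorphism
$$\Psi:\B(Z)\to\B(Z)\gtimes\CC(V)$$
which has a left inverse in $KK^H$. Moreover, $\Psi\circ\beta=(\beta\gtimes\id)\circ\beta_V$.
\end{prop}

\begin{proof}
The family $\phi_k\oplus t$ over $Z\times[0,\infty)$ induces $\Delta:\B(Z)\to\B(Z)\gtimes\SSS$. Evaluation at $t=0$ is a left inverse of $\Delta$. We have
$$(\Delta\gtimes\id)\circ\Psi=(\id\gtimes\beta_V)\circ\Delta,$$
because both sides are induced by $\phi_k\oplus t\oplus v$. By Theorem \ref{thm:HKT}, $\id\gtimes\beta_V$ is invertible in $KK^H$, so $\Psi$ has a left inverse. Both sides of the last identity in the statement send $f$ to $f(\bar\phi_k\oplus v)$.
\end{proof}

Our homotopy will take place in a neighborhood of $Z$. For $\delta>0$, let $Z^\delta$ be the set of Gram operators of those affine maps $\phi:V\to\ell^2$ for which $\|\phi-\psi\|\le\delta$ for some $\psi:V\to\ell^2$ with Gram operator in $Z$. For $0<\eps\le1$ put
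$$N_\eps=\{k\in\PP_{L+1}:\ k\in Z^\eps\text{ or }\|\bar\phi_k\|\ge1/\eps\}.$$

\begin{lem}\label{lem:nbhd}
Let $Z\subset\PP_L$ be closed.
\begin{enumerate}
\item The sets $Z^\delta$ are closed, $(Z^\delta)^{\delta'}\subset Z^{\delta+\delta'}$, and $\bigcap_\delta Z^\delta=Z$.
\item If $Z$ is convex, so is $Z^\delta$. If $Z$ is invariant and saturated, so are $Z^\delta$ and $N_\eps$.
\item If $\eps_j$ decreases to $0$, then $\B(Z)=\varinjlim\B(N_{\eps_j})$ with respect to restriction.
\end{enumerate}
\end{lem}

\begin{proof}
Two maps $W\to\ell^2$ with the same Gram operator differ by an orthogonal transformation of $\ell^2$. This gives the inclusion in (1). A pair $(\phi,\psi)$ can always be moved into a fixed subspace of dimension $2\dim W$, so the rest of (1) follows by compactness.

For (2), note that the Gram operator of $\sqrt s\,\phi\oplus\sqrt{1-s}\,\phi'$ is the corresponding convex combination. This operation preserves the bound $\delta$ on distances. So do the action of $H$ and the direct sum with a constant. The latter does not change $\|\dot\phi\|$ and does not decrease $\|\bar\phi\|$.

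In (3), restriction is surjective because it preserves the generators. The closed sets $N_{\eps_j}$ decrease to $Z$. Hence the supremum over $N_{\eps_j}$ of a nonnegative $C_0$-function decreases to its supremum over $Z$, and the map from the direct limit is isometric.
\end{proof}

For the rest of the section $Z$ is as in Theorem \ref{thm:finite}. The next lemma gives a family parametrized by $V$, with values in a space of the same dimension as $V$, whose Gram operators are close to $Z$. It will replace the finite dimensional convex submanifolds of \cite{GWY21}.

\begin{lem}\label{lem:cycle}
For $0<\delta\le1$ there is a continuous equivariant family of self-adjoint operators $T_v$ on $V$, $v\in V$, with $\delta\le T_v\le L+1$, such that the Gram operator of
$$\chi_v:V\to V,\qquad\chi_v(u)=T_v(u+v),$$
lies in $Z^\delta$ for every $v$.
\end{lem}

\begin{proof}
The condition
\begin{equation}\label{eqn:center}
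\|\phi_k(-v)\|^2=\langle k(1,-v),(1,-v)\rangle<\delta^2
\end{equation}
is open in $v$ and convex in $k$. For each $v$ it has a solution $k\in Z$, since $Z$ is balanced. A partition of unity therefore gives a continuous solution $k_0:V\to Z$. Then $k(v)=\int_Hh^{-1}k_0(hv)h\,dh$ is a continuous equivariant solution in $Z$. Put
$$\psi_v=\phi_{k(v)},\qquad T_v=(\dot\psi_v^*\dot\psi_v+\delta^2)^{1/2}.$$
The map $\chi_v$ has the same Gram operator as
$$u\mapsto\dot\psi_v(u+v)\oplus\delta(u+v)=\big(\psi_v(u)-\psi_v(-v)\big)\oplus\delta(u+v).$$
This differs from $\psi_v\oplus\delta v$ by the linear map $(\lambda,u)\mapsto-\lambda\psi_v(-v)\oplus\delta u$, whose norm is at most $\delta$ by \eqref{eqn:center}. The Gram operator of $\psi_v\oplus\delta v$ lies in $Z$, because $Z$ is saturated.
\end{proof}

\begin{prop}\label{prop:rotation}
For every $\eps\in(0,1]$ there are $\eps'\in(0,\eps/2]$ and an equivariant homomorphism $\pi:\B(N_\eps)\to\A(V)$ with equivariant homotopies
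\begin{align*}
\pi\circ\beta&\simeq\beta_V&&:\ \SSS\to\A(V),\\
\Psi\circ\res&\simeq(\beta\gtimes\id)\circ\pi&&:\ \B(N_\eps)\to\B(N_{\eps'})\gtimes\CC(V).
\end{align*}
Here $\res:\B(N_\eps)\to\B(N_{\eps'})$ is restriction.
\end{prop}

\begin{proof}
Put $\delta=\eps/2$, and choose $\eta\in(0,1/2]$ so small that
\begin{equation}\label{eqn:eta}
\eta\,(2/\eps+2L+2)\le\eps/2.
\end{equation}
Let $\eps'=\eta\eps$, so that $\eps'\le\delta$. Take $\chi_v$ from Lemma \ref{lem:cycle}. Since $\|\bar\chi_v\|=\|T_vv\|\ge\delta\|v\|$, the family $t\oplus\chi_v$ over $[0,\infty)\times V$ induces a homomorphism $\pi:\B(N_\eps)\to\A(V)$. The composite $\pi\circ\beta$ sends $f$ to $f(t\oplus T_vv)$. Joining $T_v$ linearly to the identity gives the first homotopy.

For the second, let $0\le\theta\le\frac\pi2$ and put
$$a=\max(\cos\theta,\eta),\qquad b=\max(\sin\theta,\eta).$$
For $(k,v)\in N_{\eps'}\times V$ define an affine map $\Phi=\Phi^\theta_{k,v}:V\to\range k\oplus V$ by
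$$\Phi(u)=\big(a\bar\phi_k+\cos\theta\,\dot\phi_ku\big)\oplus\big(b\bar\chi_v+\sin\theta\,\dot\chi_vu\big).$$
This family is continuous and equivariant, and $\|\dot\Phi\|\le L+1$. The lower bound $\eta$ on $a$ and $b$ makes $(\theta,k,v)\mapsto\bar\Phi$ proper.

We claim that the Gram operator of $\Phi$ lies in $N_\eps$. We may assume $\|\bar\Phi\|<1/\eps$. Then $\|\bar\phi_k\|<1/(\eta\eps)=1/\eps'$, and therefore $k\in Z^{\eps'}\subset Z^\delta$. There are three cases.
\begin{enumerate}
\item Suppose $\cos\theta\ge\eta$ and $\sin\theta\ge\eta$. Then $\Phi=\cos\theta\,\phi_k\oplus\sin\theta\,\chi_v$. Its Gram operator lies in $Z^\delta$ by convexity.
\item Suppose $\sin\theta<\eta$. Then $b=\eta$ and $a=\cos\theta>1/2$, so $\|\bar\phi_k\|<2/\eps$. Since $1-\cos\theta\le\sin\theta<\eta$, inequality \eqref{eqn:eta} gives
$$\|\Phi-(\phi_k\oplus\eta\bar\chi_v)\|\le\eta\|\phi_k\|+\eta\|\dot\chi_v\|\le\eps/2.$$
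The Gram operator of $\phi_k\oplus\eta\bar\chi_v$ lies in the saturated set $Z^\delta$. Hence that of $\Phi$ lies in $Z^\eps$.
\item Suppose $\cos\theta<\eta$. Exchanging the two summands in (2), we find $\|\Phi-(\eta\bar\phi_k\oplus\chi_v)\|\le\eps/2$, with the same conclusion.
\end{enumerate}
This proves the claim. Thus $\Phi^\theta$ gives a homotopy between the homomorphisms induced by
$$\Phi^0=\phi_k\oplus\eta T_vv\qquad\text{and}\qquad\Phi^{\pi/2}=\eta\bar\phi_k\oplus\chi_v.$$
In the first family, join $\eta T_v$ linearly to the identity. In the second, increase $\eta$ to $1$. These deformations are proper, and they change only a constant summand, so the Gram operators stay in $N_\eps$. They end at $\phi_k\oplus v$ and $\bar\phi_k\oplus\chi_v$, which induce $\Psi\circ\res$ and $(\beta\gtimes\id)\circ\pi$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
In the situation of Proposition \ref{prop:rotation}, put
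$$\alpha=\beta_V^{-1}\circ\pi\in KK^H(\B(N_\eps),\SSS).$$
The first homotopy gives $\alpha\circ\beta=1$. The second homotopy and Proposition \ref{prop:thom}, applied to $N_{\eps'}$, give
$$\Psi\circ\res=(\beta\gtimes\id)\circ\beta_V\circ\alpha=\Psi\circ\beta\circ\alpha.$$
Since $\Psi$ has a left inverse, $\res=\beta\circ\alpha$.

Now let $\eps_1=1$ and $\eps_{j+1}=\eps_j'$. For a separable $H$-$C^*$-algebra $D$ consider the compatible maps
$$\beta^*:KK^H_*(\B(N_{\eps_j}),D)\to KK^H_*(\SSS,D).$$
They are surjective because $\alpha\circ\beta=1$. The connecting maps of the inverse system vanish on their kernels because $\res=\beta\circ\alpha$. So the inverse system has limit $KK^H_*(\SSS,D)$ and vanishing $\varprojlim^1$. By Lemma \ref{lem:nbhd}(3) and Theorem \ref{thm:milnor}, the map $\beta^*:KK^H_*(\B(Z),D)\to KK^H_*(\SSS,D)$ is bijective. As this holds for every $D$, the homomorphism $\beta$ is invertible in $KK^H$.
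\end{proof}

\section{The $C^*$-algebra of a Hilbert-Hadamard Space}

Let $M$ be a separable Hilbert-Hadamard space. We recall some facts from \cite[Sections 3 and 5]{GWY21}. The tangent cone $T_pM$ spans a Hilbert space $\HH_p$. The logarithm $\log_p:M\to T_pM\subset\HH_p$ is $1$-Lipschitz, the positive multiples of its values are dense in $T_pM$, and
\begin{equation}\label{eqn:angle}
\langle\log_px,\log_py\rangle=d(p,x)\,d(p,y)\cos\angle_p(x,y).
\end{equation}

\begin{dfn}[\cite{GWY21}]
For $x\in M$ and $(p,t)\in M\times[0,\infty)$, let $C_x(p,t)=-\log_px\oplus t$. The algebra $\A(M)$ is the $C^*$-subalgebra of
$$\prod_{(p,t)}\Cliff(\HH_p\oplus t\R)$$
generated by the elements $\beta_x(f)=f(C_x)$, for $x\in M$ and $f\in\SSS$.
\end{dfn}

Let $\F$ be the Arens-Eells space of $M$. This is the completion of the space of finitely supported real measures of total mass zero, in the norm dual to the Lipschitz seminorm. It is a separable Banach space. Fix $x_0\in M$, and for a finitely supported $\nu\in\F$ put
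$$C^\nu(p,t)=\Big(-\log_px_0-\sum_x\nu(x)\log_px\Big)\oplus t.$$
Because $\log_p$ is $1$-Lipschitz,
\begin{equation}\label{eqn:lip}
\|C^\nu(p,t)-C^{\nu'}(p,t)\|\le\|\nu-\nu'\|.
\end{equation}
So $C^\nu$ is defined by continuity for all $\nu\in\F$. Note that $C^\nu=C_x$ for $\nu=\delta_x-\delta_{x_0}$.

\begin{dfn}
Let $V$ be a finite dimensional Euclidean space and $\iota:V\to\F$ a linear map. Denote by $Z(\iota)$ the closure of the set of Gram operators of the affine maps
$$u\mapsto C^{\iota u}(p,t),\qquad(p,t)\in M\times[0,\infty).$$
If $\iota$ is the inclusion of a subspace, equipped with some inner product, we write $Z(V)$.
\end{dfn}

The set $Z(\iota)$ is contained in $\PP_{\|\iota\|}$ by \eqref{eqn:lip}. It is saturated because of the variable $t$.

\begin{prop}\label{prop:limit}
For each finite dimensional subspace $V\subset\F$ there is an injective homomorphism $\B(Z(V))\to\A(M)$ which takes $f_\nu$ to $f(C^\nu)$, and hence $\beta$ to $\beta_{x_0}$. If $V_1\subset V_2\subset\cdots$ have dense union in $\F$, then
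$$\A(M)=\varinjlim\B(Z(V_n)).$$
\end{prop}

\begin{proof}
Lemma \ref{lem:pullback}(1) identifies $\B(Z(V))$ with the algebra generated by the elements $f(C^\nu)$, $\nu\in V$. Suppose first that $V$ is spanned by finitely many measures $\delta_x-\delta_{x_0}$. An affine basis suffices to generate $\B(Z(V))$, so this algebra is generated by elements $f(C_x)$ and lies in $\A(M)$. Thus $f(C^\nu)\in\A(M)$ for finitely supported $\nu$. By \eqref{eqn:lip}, $f(C^\nu)$ is norm continuous in $\nu$. Hence $f(C^\nu)\in\A(M)$ for all $\nu\in\F$, and any dense set of $\nu$ gives a generating set.
\end{proof}

We turn to the hypothesis of Theorem \ref{thm:A}. The function
$$m(\nu)=\inf_{p\in M}\|C^\nu(p,0)\|$$
is $1$-Lipschitz on $\F$. By definition, $M$ is balanced if $m$ vanishes on finitely supported measures. It is equivalent that $m$ vanish on a dense subset of $\F$, or on all of $\F$.

\begin{lem}\label{lem:dichotomy}
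If $M$ is balanced, then every $Z(\iota)$ is balanced. If $M$ is not balanced, then $\beta_{x_0}$ is homotopic to zero.
\end{lem}

\begin{proof}
The function $k\mapsto\|\phi_k(u)\|$ is continuous and proper on $Z(\iota)$, so it attains its infimum, which is $m(\iota u)$. This proves the first statement. Now suppose $m(\nu)>0$. The path $f\mapsto f(C^{s\nu})$, $0\le s\le1$, joins $\beta_{x_0}$ to $f\mapsto f(C^\nu)$. We continue it by $f\mapsto f(sC^\nu)$, $s\ge1$. Since $\|C^\nu(p,t)\|\ge m(\nu)$ everywhere, $f(sC^\nu)$ tends to $0$ in norm as $s\to\infty$.
\end{proof}

\begin{lem}\label{lem:balanced}
The space $M$ is balanced if $T_pM=\HH_p$ for every $p$, and also if $M$ is admissible.
\end{lem}

\begin{proof}
Let $\mu$ be finitely supported, with total mass one, and put
$$Q(p)=\tfrac12\sum_x\mu(x)\,d(p,x)^2.$$
The difference $Q(p)-\frac12d(p,x_0)^2$ grows at most linearly in $d(p,x_0)$. So $Q$ is bounded below, although it need not be convex. Given $\eps>0$, Ekeland's variational principle \cite{Eke74} provides a point $p$ with $Q(q)\ge Q(p)-\eps\,d(p,q)$ for all $q$. Let $w=\sum_x\mu(x)\log_px$. By the first variation formula \cite[II.3.6]{BH99} and \eqref{eqn:angle}, the derivative of $Q$ at $p$ along the geodesic $[0,1]\to M$ from $p$ to $q$ is $-\langle\log_pq,w\rangle$. Hence
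$$\langle\log_pq,w\rangle\le\eps\|\log_pq\|\qquad\text{for all }q.$$
If $T_pM=\HH_p$, it follows that $\|w\|\le\eps$.

If $M$ is admissible, it suffices to consider $\mu$ supported in one of the given closed convex submanifolds. The argument above applies in that manifold. By \eqref{eqn:angle}, the number $\|w\|$ is the same whether it is computed there or in $M$.
\end{proof}

\section{The Equivariant Bott Isomorphism}

Let $G$ be a second countable locally compact group acting continuously and isometrically on $M$. An isometry $g$ induces linear isometries $\HH_p\to\HH_{gp}$, and hence an automorphism of $\A(M)$ with $g\cdot\beta_x(f)=\beta_{gx}(f)$. By \eqref{eqn:lip} this action on $\A(M)$ is continuous. Every compact subgroup of $G$ fixes a point of $M$ \cite[II.2.8]{BH99}.

The equivariant form of our main result is the following. Together with Lemma \ref{lem:dichotomy} and Lemma \ref{lem:productbal} below, it implies Theorem \ref{thm:A}.

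\begin{BottThm}\label{thm:equiv}
Let $M=L^2(Y,X)$, where $X$ is a separable balanced Hilbert-Hadamard space and $Y$ is a nonzero standard finite measure space without atoms. Let $H$ be a second countable compact group acting continuously and isometrically on $M$ and fixing $x_0$. Then $\beta_{x_0}:\SSS\to\A(M)$ is a $KK^H$-equivalence.
\end{BottThm}

The action is not required to respect the product structure of $M$. Before giving the proof we draw the consequences for non-compact groups. The following class was introduced in \cite{GWY21}.

\begin{lem}\label{lem:bottclass}
Let $M$ be any separable Hilbert-Hadamard space, and let $F_x=C_x(1+C_x^2)^{-1/2}$. The pair $(\A(M),F_x)$ defines a class $b\in KK_1^G(\C,\A(M))$ which is independent of $x$. If a compact subgroup $H$ fixes $x$, the restriction of $b$ to $H$ is the image under $\beta_x$ of the invertible generator of $KK_1(\C,\SSS)$.
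\end{lem}

\begin{proof}
Let $V\subset\F$ be a finite dimensional subspace containing $\delta_x-\delta_{x_0}$ and $\delta_y-\delta_{x_0}$. Then $F_x$ and $F_y$ are given by bounded continuous functions on $Z(V)$ with values in $\range k$. Their difference vanishes at infinity because $C_x-C_y$ is bounded. By Proposition \ref{prop:limit}, $F_x$ is a multiplier of $\A(M)$ and $F_x-F_y\in\A(M)$. We also have
$$\|F_x-F_y\|\le d(x,y),\qquad g\cdot F_x=F_{gx},\qquad1-F_x^2\in\A(M).$$
This proves the first statement. The homomorphism $\beta_x$ is nondegenerate, and it takes the multiplier $s\mapsto s(1+s^2)^{-1/2}$ of $\SSS$ to $F_x$. This proves the second.
\end{proof}

The action is \emph{metrically proper} if $\{g:d(x_0,gx_0)\le R\}$ is compact for every $R$. In that case $\A(M)$ is a proper $G$-algebra, as observed in \cite[Section 6]{GWY21}. Indeed, the elements $\beta_x(f)$ with $f$ even generate a central, invariant, nondegenerate subalgebra $C_0(\Sigma)$. The functions $\|C_x\|$ extend to proper continuous functions on $\Sigma$, and they satisfy $\|C_x\|+\|C_{gx}\|\ge d(x,gx)$. So $G$ acts properly on $\Sigma$.

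\begin{thm}\label{thm:dirac}
Let $M$ be as in Theorem \ref{thm:equiv}, let $G$ act continuously and isometrically on $M$, and let $D$ be a separable $G$-$C^*$-algebra.
\begin{enumerate}
\item The class $b$ induces an isomorphism $K^{\mathrm{top}}_*(G;D)\cong K^{\mathrm{top}}_{*+1}(G;\A(M)\otimes D)$.
\item If the action is metrically proper, there is a unique \textbf{Dirac element} $d\in KK_1^G(\A(M),\C)$ with $d\otimes_\C b=1_{\A(M)}$. The element $\gamma=b\otimes_{\A(M)}d$ restricts to $1$ on every compact subgroup, and
$$K^{\mathrm{top}}_*(G;D)\cong K_{*+1}\big((\A(M)\otimes D)\rtimes_rG\big).$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:bottclass} and Theorem \ref{thm:equiv}, the restriction of $b$ to every compact subgroup is invertible. Theorem \ref{thm:MN} gives (1). If the action is metrically proper, the same theorem shows that the product with $b$ is a bijection
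$$KK^G_1(\A(M),\C)\to KK^G_0(\A(M),\A(M)).$$
This defines $d$. On a compact subgroup $b$ is invertible, so $d$ is its two-sided inverse there. The last isomorphism follows from (1), since the assembly map is bijective for the proper algebra $\A(M)\otimes D$.
\end{proof}

In \cite{GWY21} rational injectivity of the assembly map on $K_*(B\Gamma)$ is proved for discrete groups $\Gamma$ acting properly on admissible spaces. Periodicity gives the following stronger conclusion.

\begin{cor}
Suppose that $G$ acts continuously, isometrically and metrically properly on a separable balanced Hilbert-Hadamard space $X$. Then the Baum-Connes assembly map for $G$ is split injective for every separable coefficient algebra.
\end{cor}

\begin{proof}
The pointwise action on $M=L^2([0,1],X)$ is continuous and isometric. It is metrically proper, as one sees from the orbit of a constant function. By naturality of assembly, the last isomorphism of Theorem \ref{thm:dirac} factors through the assembly map for $D$.
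\end{proof}

\section{Proof of the Bott Periodicity Theorem \ref{thm:equiv}}

Let $X$ be a separable Hilbert-Hadamard space and $Y$ a nonzero standard finite measure space. The space $M=L^2(Y,X)$ consists of the measurable maps $p:Y\to X$, modulo null sets, at finite distance from the constant maps in the metric
$$d(p,q)^2=\int_Yd(p(y),q(y))^2\,dy.$$
It is a separable Hilbert-Hadamard space, its geodesics are given pointwise, and the maps with finitely many values are dense \cite[Section 3 and Appendix]{GWY21}.

\begin{lem}\label{lem:integral}
For $p,x,x'\in M$ we have
$$\langle\log_px,\log_px'\rangle=\int_Y\langle\log_{p(y)}x(y),\log_{p(y)}x'(y)\rangle\,dy.$$
\end{lem}

\begin{proof}
Let $\sigma,\sigma':[0,1]\to M$ be the geodesics from $p$ to $x$ and to $x'$. In any CAT(0) space, $s^{-1}d(\sigma(s),\sigma'(s))$ is at most $d(x,x')$ and tends to the distance between $\log_px$ and $\log_px'$ as $s\to0$. Apply this in $M$, and in $X$ for each $y$. Dominated convergence gives
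$$\|\log_px-\log_px'\|^2=\int_Y\|\log_{p(y)}x(y)-\log_{p(y)}x'(y)\|^2\,dy.$$
The lemma follows by polarization.
\end{proof}

\begin{lem}\label{lem:productbal}
The space $M$ is balanced if and only if $X$ is balanced.
\end{lem}

\begin{proof}
For a finitely supported $\mu$ on $M$ of total mass one, Lemma \ref{lem:integral} gives
$$\Big\|\sum_x\mu(x)\log_px\Big\|^2=\int_Y\Big\|\sum_x\mu(x)\log_{p(y)}x(y)\Big\|^2dy.$$
Suppose $X$ is balanced. By density we may assume that all $x$ in the support of $\mu$ are constant on the pieces of one finite partition of $Y$. On each piece we choose a constant value of $p$ which makes the integrand as small as we wish. So $M$ is balanced. If $X$ is not balanced, then for a suitable $\mu$ supported on the constant maps the integrand has a positive lower bound independent of $p$ and $y$.
\end{proof}

\begin{prop}\label{prop:convex}
If $Y$ has no atoms, then every set $Z(\iota)$ is convex.
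\end{prop}

\begin{proof}
Suppose first that the range of $\iota$ consists of finitely supported measures. By Lemma \ref{lem:integral}, the Gram operator of $u\mapsto C^{\iota u}(p,0)$ has the form
$$k(p)=\int_Y\kappa(y,p(y))\,dy,$$
with an integrable matrix-valued integrand. Let $p,q\in M$ and $0\le s\le1$. By Lyapunov's theorem \cite{Lya40}, an atomless measure with values in a finite dimensional vector space has convex range. So there is a measurable set $Y'\subset Y$ with
$$\int_{Y'}\big(\kappa(y,p(y))-\kappa(y,q(y))\big)\,dy=s\,\big(k(p)-k(q)\big).$$
The point of $M$ which equals $p$ on $Y'$ and $q$ elsewhere has Gram operator $sk(p)+(1-s)k(q)$. The variable $t$ contributes $t^2$ times a fixed operator. Hence the set of all the Gram operators is convex, and so is its closure $Z(\iota)$.

For general $\iota$ and $\delta>0$, choose $\iota'$ of the first kind with $\|\iota-\iota'\|\le\delta$. By \eqref{eqn:lip} and Lemma \ref{lem:nbhd}(1),
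$$Z(\iota)\subset Z(\iota')^\delta\subset Z(\iota)^{2\delta}.$$
The middle set is convex by Lemma \ref{lem:nbhd}(2). Letting $\delta\to0$, we see that $Z(\iota)$ is an intersection of convex sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The group $H$ acts on the separable Banach space $\F$ by a strongly continuous isometric representation. By the Peter-Weyl theorem there are finite dimensional invariant subspaces $V_1\subset V_2\subset\cdots$ with dense union. Give each an invariant inner product. Since $H$ fixes $x_0$, the sets $Z(V_n)$ are invariant and $h\cdot f(C^\nu)=f(C^{h\nu})$. So the direct limit
$$\A(M)=\varinjlim\B(Z(V_n))$$
of Proposition \ref{prop:limit} is equivariant.

Each $Z(V_n)$ is closed and saturated. It is balanced by Lemmas \ref{lem:dichotomy} and \ref{lem:productbal}, and convex by Proposition \ref{prop:convex}. By Theorem \ref{thm:finite}, every $\beta:\SSS\to\B(Z(V_n))$ is a $KK^H$-equivalence. These maps are compatible with the connecting maps. Theorem \ref{thm:milnor} now shows that
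$$\beta_{x_0}^*:KK^H_*(\A(M),D)\to KK^H_*(\SSS,D)$$
is bijective for every separable $H$-$C^*$-algebra $D$. Hence $\beta_{x_0}$ is a $KK^H$-equivalence.
\end{proof}

\section{Infinite Dimensional Hyperbolic Space}

In this section we prove Theorem \ref{thm:B}. In a Euclidean space, the vector fields $C_x$ with $x$ in a finite dimensional subspace do not distinguish the distance to that subspace from the variable $t$. In hyperbolic space they do, and this produces an additional tensor factor $\SSS$.

Let $\E$ be a real Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let $E_n$ be the span of the first $n$ basis vectors. By \eqref{eqn:tensor},
$$\A(E_n)=\CC\big(E_n\times[0,\infty),\,E_n\oplus s\R\big).$$
We regard $a\in\A(E_n)$ as a function $\E\to\Cliff(\E)$ as follows. Its value at $u+w$, where $u\in E_n$ and $w\perp E_n$, is the image of $a(u,\|w\|)$ under the linear isometry $E_n\oplus\|w\|\R\to\E$ which fixes $E_n$ and takes the last unit vector to $w/\|w\|$. The connecting maps $\A(E_n)\to\A(E_m)$ of \cite{HKT98} then become inclusions, and $\A(\E)$ is the closure of the union. For every $n$, the element $\beta_{E_n}(f)$ is the function $p\mapsto f(p)$.

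Identify $\Hyp$ with $\E$ by the exponential map at an origin. Identify each tangent space with $\E$ by parallel transport along the ray from the origin. Both identifications commute with the orthogonal group of $\E$. Linear subspaces are totally geodesic, so $\Hyp$ and its finite powers are admissible. Write $\ell_x(p)=-\log_px\in\E$.

\begin{lem}\label{lem:hyperbolic}
Let $n\ge1$ and $p=u+se_{n+1}$, where $u\in E_n$ and $s\ge0$.
\begin{enumerate}
\item The differences $\ell_x(p)-\ell_y(p)$, for $x,y\in E_n$, span $E_n$ if $s=0$ and $E_{n+1}$ if $s>0$.
\item The function $x\mapsto d(p,x)^2$ on $E_n$, given up to an additive constant, determines $u$ and $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p'$ be the point of $E_n$ nearest to $p$ in the hyperbolic metric, and let $\rho=d(p,p')$.

(1) If $s=0$, then $\log_p$ maps $E_n$ onto $E_n$. Suppose $s>0$, and let $\Lambda$ be a geodesic line in $E_n$ through $p'$. In the hyperbolic plane containing $\Lambda$ and $p$, the two ends of $\Lambda$ subtend at $p$ an angle strictly between $0$ and $\pi$. The curve $\log_p\Lambda$ tends to infinity in these two directions, so it is not contained in an affine line. Its differences therefore span the tangent plane. As $\Lambda$ varies, these planes span $E_{n+1}$.

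(2) For $x\in E_n$ we have $\cosh d(p,x)=\cosh\rho\,\cosh d(p',x)$. So the function has its only minimum at $p'$. As $R=d(p',x)$ tends to infinity,
$$d(p,x)^2=R^2+2R\log\cosh\rho+O(1).$$
This determines $\rho$. The pair $(p',\rho)$ determines the point $p$ of the half-space.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
For $M=(\Hyp)^r$ we have $\A(M)\cong\A(\E)^{\gtimes r}\gtimes\SSS$.
\end{prop}

\begin{proof}
By the conventions above, $B_n=\A(E_n)^{\gtimes r}\gtimes\SSS$ is an algebra of functions on $\E^r\times[0,\infty)$. By \eqref{eqn:tensor} it is isomorphic to $\CC(T,U_\tau)$, where
$$T=\big(E_n\times[0,\infty)\big)^r\times[0,\infty),\qquad U_\tau=\bigoplus_{i=1}^r\big(E_n\oplus s_i\R e_{n+1}\big)\oplus t\R$$
for $\tau=(u_1,s_1,\dots,u_r,s_r,t)$. For $x=(x_1,\dots,x_r)\in E_n^r$ put
$$c_x(\tau)=\bigoplus_{i=1}^r\ell_{x_i}(u_i+s_ie_{n+1})\oplus t.$$
The field $\ell_{x_i}$ commutes with every orthogonal map that fixes $E_n$ pointwise. Hence $\beta_x(f)$ is the function on $\E^r\times[0,\infty)$ which corresponds to $f(c_x)\in B_n$.

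The maps $c_x$ are continuous and proper. Varying one $x_i$ at a time and using Lemma \ref{lem:hyperbolic}(1), we see that the vectors $c_x(\tau)$ span $U_\tau$. Moreover,
$$\|c_x(\tau)\|^2=\sum_id(u_i+s_ie_{n+1},x_i)^2+t^2.$$
By Lemma \ref{lem:hyperbolic}(2) these numbers determine all the $u_i$ and $s_i$, and then they determine $t$. Lemma \ref{lem:generate} shows that the elements $\beta_x(f)$ with $x\in E_n^r$ generate $B_n$. The union of the sets $E_n^r$ is dense in $M$, so $\A(M)=\varinjlim B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:HKT} to one tensor factor at a time. We find that
$$\beta_{E_n}^{\gtimes r}\gtimes\id:\SSS^{\gtimes(r+1)}\to B_n$$
is an isomorphism on $K$-theory. These maps are compatible with the inclusions $B_n\subset B_{n+1}$. By Proposition \ref{prop:hyperbolic} and the continuity of $K$-theory,
$$K_*(\A(M))\cong K_*\big(\SSS^{\gtimes(r+1)}\big).$$
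The right hand side is computed in Lemma \ref{lem:powers}. Since $K_1(\SSS)\cong\Z$, the Bott homomorphism cannot be surjective on $K_1$.
\end{proof}

\appendix
\section{$\Z_2$-Gradings and $KK$-Theory}

We gather here the results quoted in the text. All algebras are separable, and $H$ is a second countable compact group.

\subsection{Direct Limits}
For nuclear $A$, the natural map $KK^H(A,D)\to E^H(A,D)$ is an isomorphism \cite[Appendix]{KS03}. The direct limit sequence of $E$-theory \cite[Chapter 7]{GHT00} therefore takes the following form; see also \cite[Section 2]{MN06}.

\begin{thm}\label{thm:milnor}
Let $A=\varinjlim A_j$ be the direct limit of a sequence of nuclear $H$-$C^*$-algebras. For every $H$-$C^*$-algebra $D$ there is an exact sequence
$$0\to{\varprojlim}^1KK^H_{*+1}(A_j,D)\to KK^H_*(A,D)\to\varprojlim KK^H_*(A_j,D)\to0.$$
\end{thm}

\subsection{Euclidean Bott Periodicity}

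\begin{thm}[\cite{HKT98,HG04}]\label{thm:HKT}
Let $H$ act orthogonally on the finite dimensional Euclidean space $V$, and let $D$ be a nuclear graded $H$-$C^*$-algebra. Then
$$\id\gtimes\beta_V:D\gtimes\SSS\to D\gtimes\A(V)$$
is a $KK^H$-equivalence of the underlying ungraded algebras.
\end{thm}

The references prove that $\beta_V$ is invertible in the homotopy category of graded equivariant asymptotic morphisms, after stabilizing by the compact operators on a graded $H$-Hilbert space. The inverse and the homotopies can be tensored with $D$, as is done in \cite[Section 2]{Tro03}. The grading on the compact operators is implemented by an invariant symmetry, so the stabilization remains one when the gradings are forgotten. This gives an $E^H$-equivalence between nuclear algebras, which is the form stated.

\subsection{Proper Algebras}

\begin{thm}[\cite{MN06}]\label{thm:MN}
Let $G$ be a second countable locally compact group. Suppose that $y\in KK^G_*(A,B)$ becomes invertible on restriction to each compact subgroup. Then $y$ induces an isomorphism $K^{\mathrm{top}}_*(G;A)\to K^{\mathrm{top}}_*(G;B)$, and an isomorphism $KK^G_*(P,A)\to KK^G_*(P,B)$ for every proper $G$-algebra $P$, in each case with the degree shift of $y$. The assembly map $K_*^{\mathrm{top}}(G;P)\to K_*(P\rtimes_rG)$ is an isomorphism for every proper $P$.
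\end{thm}

\subsection{Tensor Powers of $\SSS$}
Write $\C_1=\Cliff(\R)$.

\begin{lem}\label{lem:powers}
Let $D=\SSS^{\gtimes j}$ with $j\ge1$, and let $m=2^{j-1}$. Then
$$K_0(D)=0,\quad K_1(D)\cong\Z^m,\quad K_0(D\gtimes\C_1)\cong\Z^m,\quad K_1(D\gtimes\C_1)=0.$$
\end{lem}

\begin{proof}
For any graded algebra $B$, evaluation at $t=0$ gives an extension
\begin{equation}\label{eqn:ext}
0\to C_0(0,\infty)\otimes(B\gtimes\C_1)\to B\gtimes\SSS\to B\to0.
\end{equation}
Also, $B\gtimes\C_1\gtimes\C_1\cong M_2(B)$ as ungraded algebras.

For $j=1$ the groups $K_*(\SSS)$ are standard. Taking $B=\C_1\cong\C^2$ in \eqref{eqn:ext}, the boundary map is, up to sign, the sum map $K_0(\C^2)\to K_0(M_2)$. This gives $K_0(\SSS\gtimes\C_1)\cong\Z$ and $K_1(\SSS\gtimes\C_1)=0$.

Assume the result for $D$. For $B=D$, the ideal and the quotient in \eqref{eqn:ext} both have $K_0=0$ and $K_1\cong\Z^m$. For $B=D\gtimes\C_1$, they both have $K_0\cong\Z^m$ and $K_1=0$. In either case the boundary maps vanish, and the result follows for $D\gtimes\SSS$.
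\end{proof}

\end{document}
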